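\documentclass[leqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand\1{\mathbf{1}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathcal{D}}
\newcommand\bb{\mathbf{b}}
\newcommand\FF{\mathbf{F}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{Christ--Journ\'e commutators in the Bessel setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Christ--Journ\'e commutators associated with a Laplace--Bessel operator,
for arbitrary positive parameters and arbitrary bounded coefficients.
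We prove that they are bounded on $L^2$, which solves a problem posed by Ekincioglu.
We also establish the weak type $(1,1)$, as well as multilinear and weighted $L^p$ estimates.
The bounds grow at most quadratically with the order,
and the kernel may be rough in the angular variable.
\end{abstract}

\maketitle

\section{Introduction}

Bessel analysis extends the Fourier analysis of radial functions to dimensions which need not be integers.
Ordinary translations are replaced by certain averages, called generalized translations.
We refer to \cite{Levitan} for these operators
and to \cite{MuckenhouptStein, KipriyanovKlyuchantsev} for the corresponding singular integrals.

Our subject is the Christ--Journ\'e commutators in this setting.
They are obtained by multiplying a singular kernel by means of bounded functions along segments,
and they were introduced by Ekincioglu \cite{Ekincioglu}.
He proved their boundedness in two situations, where the $L^2$ estimate reduces to the Euclidean one:
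when all parameters are integers,
and when the coefficients do not depend on the Bessel variables.
The general case was left open, even on $L^2$ \cite[Problem 9.1]{Ekincioglu},
because the Euclidean proofs rely on translation invariance.
Here we settle this problem.
Translation invariance is replaced by the invariance of a measure on pairs (point, direction)
under the motion along lines,
and the only regularity of the kernel that we use is its regularity along each line.

We now fix the notation needed for our statements.
Let $m\ge0$ and $N\ge1$ be integers, and let $\gamma_1,\dots,\gamma_N>0$.
The space $X=\R^m\times(0,\infty)^N$, with points $x=(x',x_1,\dots,x_N)$,
carries the Euclidean distance and the doubling measure
\begin{equation*}
d\mu(x)=x_1^{\gamma_1}\cdots x_N^{\gamma_N}\,dx\,,
\end{equation*}
whose homogeneous dimension is $Q=m+N+\gamma_1+\dots+\gamma_N$.
This measure makes the Laplace--Bessel operator
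$\Delta+\sum_n\frac{\gamma_n}{x_n}\frac\partial{\partial x_n}$ symmetric.
We regard $X$ as a subset of
\begin{equation*}
\R^d=\R^m\times\C^N\qquad(d=m+2N),
\end{equation*}
on which the torus $\T^N$ acts by $\tau z=(z',\tau_1z_1,\dots,\tau_Nz_N)$.
Every function $b$ on $X$ is identified with its invariant extension
$b(z)=b(z',|z_1|,\dots,|z_N|)$, which we set equal to $0$ when some $z_n$ vanishes.
Let $\nu$ be the probability measure on $\T^N$ proportional to
$\prod_n|\Im\tau_n|^{\gamma_n-1}d\tau$.
The generalized translate of a function $K$ is $\int d\nu(\tau)\,K(\tau x-y)$.

We consider kernels $K$ on $X$ which satisfy, for some $0<\epsilon\le1$,
\begin{equation}\label{Kernel}
\begin{cases}
\,|K(x)|\le|x|^{-Q},\\
\,|K(tx)-K(x)|\le(t-1)^\epsilon\,|x|^{-Q}&\forall\;1\le t\le\frac32\,,\\
\,\bigl|\int_{r_1<|x|<r_2}d\mu(x)\,K(x)\bigr|\le1&\forall\;0<r_1<r_2<\infty\,.
\end{cases}
\end{equation}
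Up to a constant factor, these conditions follow from the assumptions (K1)--(K3) of \cite{Ekincioglu}
(for the last one, evaluate at the origin the Fourier--Bessel transform in \cite[Lemma 2.2]{Ekincioglu}).
They also allow $K(x)=\Omega(x/|x|)\,|x|^{-Q}$, with $\Omega$ merely bounded and of mean zero.

Given $\ell\ge0$ coefficients $a_1,\dots,a_\ell$ on $X$, the Christ--Journ\'e kernel is
\begin{equation}\label{CJKernel}
\mathbf{K}(x,y)=\int_{\T^N}\!d\nu(\tau)\,K(\tau x-y)\,
\prod_{i=1}^\ell\int_0^1\!dt\;a_i\bigl(y+t(\tau x-y)\bigr)
\qquad(x,y\in X).
\end{equation}
This is \cite[Definition 2.3]{Ekincioglu}.
Fix $0<r_1<r_2<\infty$.
Denote by $T[a_1,\dots,a_\ell]$ the integral operator on $(X,\mu)$
whose kernel is \eqref{CJKernel} with $K$ replaced by $K\1_{\{r_1<|\cdot|<r_2\}}$, and set
\begin{equation*}
\Lambda(b_0,\dots,b_{\ell+1})=\int_Xd\mu\;b_{\ell+1}\,T[b_1,\dots,b_\ell]\,b_0\,.
\end{equation*}
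Throughout the paper, constants depend only on $m$, $N$, $\gamma$, $\epsilon$, unless otherwise indicated.
In particular they do not depend on $\ell$, $r_1$, $r_2$.

The first of our two results is the $L^2$ estimate.

\begin{theorem}\label{Theorem1}
For any two distinct indices $u,v\in\{0,\dots,\ell+1\}$,
\begin{equation*}
|\Lambda(b_0,\dots,b_{\ell+1})|\le C\,(\ell+2)^2\,
\|b_u\|_2\,\|b_v\|_2\prod\nolimits_{i\ne u,v}\|b_i\|_\infty\,.
\end{equation*}
\end{theorem}

The second one covers the other exponents.
When the functions $b_i$ with $i\ne u,v$ are fixed,
we write $\Lambda(b_0,\dots,b_{\ell+1})=\int d\mu\;b_v\,T_{u,v}\,b_u$.
Thus $T_{0,\ell+1}=T[b_1,\dots,b_\ell]$.

\begin{theorem}\label{Theorem2}
\begin{itemize}
\item[(a)]
For any two distinct indices $u,v$ and for every $\lambda>0$,
\begin{equation*}
\lambda\;\mu\{|T_{u,v}\,b_u|>\lambda\}\le C\,(\ell+2)^2\,
\|b_u\|_1\prod\nolimits_{i\ne u,v}\|b_i\|_\infty\,.
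\end{equation*}
\item[(b)]
If $1<p\le p_i\le\infty$ and $\sum_i1/p_i=1$, then
\begin{equation*}
|\Lambda(b_0,\dots,b_{\ell+1})|\le C_p\,(\ell+2)^2\prod\nolimits_i\|b_i\|_{p_i}\,.
\end{equation*}
\item[(c)]
If $1<p<\infty$ and $w$ is a Muckenhoupt weight in $A_p(X,\mu)$, then
\begin{equation*}
\|T[a_1,\dots,a_\ell]f\|_{L^p(w\,d\mu)}\le C_{p,w}\,(\ell+2)^2\,
\|f\|_{L^p(w\,d\mu)}\prod\nolimits_i\|a_i\|_\infty\,.
\end{equation*}
\end{itemize}
\end{theorem}

An operator $T$ is said to be associated with $\mathbf{K}$ if
$\int d\mu\;g\,Tf=\iint d\mu(x)\,d\mu(y)\,\mathbf{K}(x,y)f(y)g(x)$
whenever $f,g\in L^2$ have disjoint compact supports in $\overline{X}$.

\begin{corollary}\label{Corollary}
For all $a_1,\dots,a_\ell\in L^\infty(X)$,
there is a bounded operator on $L^2(X,\mu)$ associated with $\mathbf{K}$.
Every such operator is of weak type $(1,1)$,
and it is bounded on $L^p(w\,d\mu)$ for $1<p<\infty$ and $w\in A_p(X,\mu)$.
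\end{corollary}

On the real line, these operators go back to the commutators of Calder\'on \cite{Calderon},
for which polynomial bounds were obtained by Coifman--McIntosh--Meyer \cite{CoifmanMcIntoshMeyer}.
The Euclidean $L^p$ theory in higher dimension is due to Christ--Journ\'e \cite{ChristJourne},
and the multilinear estimates to Seeger--Smart--Street \cite{SeegerSmartStreet}.
The weak type $(1,1)$ was proved for $\ell=1$ by Grafakos--Honz\'ik \cite{GrafakosHonzik} in the plane
and by Seeger \cite{Seeger2} in all dimensions,
and recently for all $\ell$ by Lai \cite{Lai}.

We borrow several ideas.
The conical decomposition in Section \ref{Euclidean} is Seeger's \cite{Seeger1, Seeger2}.
Its application to the coefficients, by means of directional primitives and of maximal functions over tubes,
is Lai's \cite{Lai} (see also \cite[Section 6]{Ekincioglu}).
We recast their argument as a bound for an exceptional set,
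and in this form it survives a change of measure.
Proposition \ref{Averaging} is a velocity averaging lemma in the sense of \cite{GolseLionsPerthameSentis}.
Section \ref{Proof1} follows the pattern of the dyadic proofs of the $T(1)$ theorem \cite{DavidJourne, Figiel},
and the stopping time for Theorem \ref{Theorem2}.(c) comes from \cite{CondeCuliucDiPlinioOu}.

Here is the plan.
Averages along lines are estimated in Section \ref{Euclidean} for the Lebesgue measure
and in Section \ref{Bessel} for the Bessel measure.
Theorem \ref{Theorem1} is proved in Section \ref{Proof1},
and Theorem \ref{Theorem2}, together with Corollary \ref{Corollary}, in Section \ref{Proof2}.
Section \ref{Appendixes} gathers routine material in three appendices:
measures of balls and cubes, a square function estimate, and the dyadic decomposition of the kernel.

\section{Line averages in the Euclidean case}\label{Euclidean}

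In this section, norms refer to the Lebesgue measure on $\R^d$, $d\ge2$,
and $d\theta$ is the surface measure on the unit sphere $S$.
Fix a smooth radial function $\varphi\ge0$, supported in the unit ball and with integral $1$.
Let $P_r$ be the convolution with $r^{-d}\varphi(\cdot/r)$.
For a Borel function $b$ with $|b|\le1$ and for integers $j\in\Z$, $s\ge0$, set
\begin{equation}\label{Psi}
\Psi_{j,s}b\,(y,\theta)=\sup_{|t|\le2^{j+1}}2^{-j}\,
\Bigl|\int_0^tdt'\,(b-P_rb)(y+t'\theta)\Bigr|\,,
\qquad r=2^{\,j-s/2}.
\end{equation}
Clearly $0\le\Psi_{j,s}b\le4$.
At a given point $y$, this quantity need not be small for any $\theta$,
as $b$ may oscillate rapidly while being constant on the lines through $y$.
The next result says that such points are rare, at all scales simultaneously.

\begin{proposition}\label{ExceptionalSet}
Let $\delta_0=1/(8d+24)$.
For every $s\ge0$ and every $b\in L^2(\R^d)$ with $|b|\le1$,
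there is a set $\mathcal{E}\subset\R^d$ with $|\mathcal{E}|\lesssim2^{-\delta_0s}\|b\|_2^2$ such that
\begin{equation*}
\int_Sd\theta\;\Psi_{j,s}b\,(y,\theta)\lesssim2^{-\delta_0s}
\end{equation*}
whenever $j\in\Z$ and $|y-z|\le\sqrt d\;2^{\,j-s}$ for some $z\notin\mathcal{E}$.
\end{proposition}

\begin{proof}
Set $\eta=2^{-s/(2d+6)}$.
Let $e$ run through a maximal $\eta$-separated subset of $S$.
There are $O(\eta^{1-d})$ such points, and the caps $S_e=\{|\theta-e|\le\eta\}$ cover $S$.
Take a smooth function $0\le\chi\le1$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$.
Let $\Gamma_e$ be the Fourier multiplier with symbol $\chi_e(\xi)=\chi(e\cdot\xi/\eta|\xi|)$.
Each $\xi\ne0$ lies in the support of $O(\eta^{2-d})$ of these symbols, hence
\begin{equation}\label{Plancherel}
\eta^{d-1}\sum\nolimits_e\|\Gamma_eb\|_2^2\lesssim\eta\,\|b\|_2^2\,.
\end{equation}
Fix $j$, $y$ and $z$ with $|y-z|\le\sqrt d\;2^{\,j-s}$.
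The range $|t'|\le\eta\,2^j$ contributes at most $2\eta$ to \eqref{Psi}.
In the remaining range, and for $\theta\in S_e$, we split
\begin{equation*}
b-P_rb=(1-P_r)(1-\Gamma_e)\,b+(1-P_r)\,\Gamma_eb\,.
\end{equation*}

\noindent$\bullet$ \textbf{First term.}
Let $\sum_l\zeta(2^l\xi)=1$ be a smooth dyadic partition of unity on $\R^d\smallsetminus\{0\}$.
We have $|\theta\cdot\xi|\ge\eta|\xi|$ on the support of $1-\chi_e$.
Moreover, the symbol $1-\widehat\varphi(r\xi)$ of $1-P_r$ vanishes to second order at the origin.
After the substitution $\xi\mapsto2^{-l}\xi$, the function
\begin{equation*}
\frac{(1-\widehat\varphi(r\xi))\,(1-\chi_e(\xi))\,\zeta(2^l\xi)}{\theta\cdot\xi}
\end{equation*}
and its derivatives of order $\le d+1$ are therefore
$O(\eta^{-d-2}\,2^l\min\{1,r^24^{-l}\})$.
The $L^1$ norm of its inverse Fourier transform obeys the same bound,
and these bounds add up to $O(\eta^{-d-2}r)$.
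Hence every finite sum of dyadic pieces of $(1-P_r)(1-\Gamma_e)b$
is the derivative, in the direction $\theta$, of a smooth function which is $O(\eta^{-d-2}r)$.
Its integral over any segment parallel to $\theta$ is thus
$O(\eta^{-d-2}r)=O(\eta\,2^j)$.

The partial sums converge in $L^2(\R^d)$.
By polar coordinates centered at $y$, a subsequence converges
in $L^2(\eta\,2^j\le|t'|\le2^{j+1})$ on almost every line through $y$.
Consequently the first term contributes $O(\eta)$ to \eqref{Psi}, for almost every $\theta\in S_e$.
\smallskip

\noindent$\bullet$ \textbf{Second term.}
It is bounded almost everywhere by a multiple of $G_e=\mathcal{M}\Gamma_eb$,
where $\mathcal{M}$ is the Hardy--Littlewood maximal operator of $\R^d$.
Let $\mathcal{M}_e$ be the centered maximal operator over the cylinders
\begin{equation*}
Z_e(R)=\{\,x\;|\;|x\cdot e|\le R,\ |x-(x\cdot e)e|\le\eta R\,\}\qquad(R>0).
\end{equation*}
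By a linear change of variables, its norm on $L^2$ does not depend on $e$ or $\eta$.
If $R\ge\eta\,2^j$, then $|y-z|\le\sqrt d\,\eta R$, because $2^{-s}\le\eta^2$.
Thus $y+Z_e(R)\subset z+Z_e((1+\sqrt d\,)R)$ and
\begin{equation*}
\int_{S_e}\!d\theta\int_{R/2\le|t|\le R}\!dt\;G_e(y+t\theta)
\lesssim R^{1-d}\!\int_{y+Z_e(R)}\!dx\;G_e(x)
\lesssim R\,\eta^{d-1}\mathcal{M}_eG_e(z)\,.
\end{equation*}

By summing over the dyadic values $\eta\,2^j\le R\le2^{j+1}$ and over $e$, we get altogether
\begin{equation*}
\int_Sd\theta\;\Psi_{j,s}b\,(y,\theta)\lesssim\eta+G(z)\,,
\qquad G=\eta^{d-1}\sum\nolimits_e\mathcal{M}_eG_e\,.
\end{equation*}
The function $G$ does not depend on $j$ or $y$.
By the Cauchy--Schwarz inequality and \eqref{Plancherel}, $\|G\|_2^2\lesssim\eta\,\|b\|_2^2$.
As $\eta^{1/4}=2^{-\delta_0s}$, the set $\mathcal{E}=\{G>\eta^{1/4}\}$ has the required properties.
\end{proof}

\section{Line averages in the Bessel case}\label{Bessel}

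From now on, norms refer to $\mu$.
Let $\D_j$ be the partition of $X$ by the half-open dyadic cubes of $\R^{m+N}$ with side $2^j$.
For $J\in\D_j$, we write $j(J)=j$, and $3J$, $7J$ denote the concentric dilates of $J$, intersected with $X$.
Let $E_j$ be the conditional expectation on $\D_j$ with respect to $\mu$, and let $D_j=E_{j-1}-E_j$.
Notice that $E_j\to0$ strongly on $L^2$ as $j\to+\infty$.
We denote by $B(y,r)$ the closed balls of $X$ and by $M$ the uncentered Hardy--Littlewood maximal operator of $(X,\mu)$.
The values of an invariant function on the ball of $\R^d$ with center $y\in X$ and radius $r$
are determined by its values on $B(y,r)$.

By polar coordinates in each factor $\C$,
the image of $\nu\otimes\mu$ under $(\tau,x)\mapsto\tau x$ is the measure $\rho(z)\,dz$, where
\begin{equation*}
\rho(z)=c\,\prod\nolimits_{n=1}^N|\Im z_n|^{\gamma_n-1}.
\end{equation*}
The density $\rho$ is homogeneous of degree $Q-d$
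and is invariant under translations by real vectors, in particular by elements of $X$.
Set $c_0=\int_Sd\theta\,\rho(\theta)$ and consider the even probability measure
$d\sigma(\theta)=c_0^{-1}\rho(\theta)\,d\theta$ on $S$.
For $y\in X$ and for any function $\Phi\ge0$ on $\R^d$, we then have
\begin{equation}\label{Polar}
\begin{aligned}
\int_Xd\mu(x)\int_{\T^N}\!d\nu(\tau)\,\Phi(\tau x)
&=\int_{\R^d}\!dz\,\rho(z)\,\Phi(y+z)\\
&=c_0\int_Sd\sigma(\theta)\int_0^\infty\!dr\;r^{Q-1}\,\Phi(y+r\theta)\,.
\end{aligned}
\end{equation}

\begin{lemma}\label{Invariance}
Let $\Phi\ge0$ be a function on $\R^d\times S$ such that
$\Phi(\tau z,\tau\theta)=\Phi(z,\theta)$ for all $\tau\in\T^N$.
Then $\int_Xd\mu(y)\int_Sd\sigma(\theta)\,\Phi(y+t\theta,\theta)$ does not depend on $t\in\R$.
\end{lemma}

\begin{proof}
By writing $z=\tau y$ and by rotating $\theta$, we see that this integral is a fixed multiple of
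\begin{equation*}
\int_Sd\theta\int_{\R^d}\!dz\;\Phi(z+t\theta,\theta)\,
\prod\nolimits_{n=1}^N|\Im(\overline{z_n}\,\theta_n)|^{\gamma_n-1}.
\end{equation*}
The last product is unchanged when $z$ is replaced by $z-t\theta$.
\end{proof}

We need two estimates, which both express that oscillating functions have small averages along most lines.

\begin{proposition}\label{Averaging}
If $b\in L^2$ and $E_lb=0$, then, for every $h\ge2^l$,
\begin{equation*}
\int_Xd\mu(y)\int_Sd\sigma(\theta)\,\Bigl|\frac1h\int_0^hdt\;b(y+t\theta)\Bigr|^2
\lesssim\Bigl(\frac{2^l}h\Bigr)^{1/4}\|b\|_2^2\,.
\end{equation*}
\end{proposition}

\begin{proof}
Expand the square and apply Lemma \ref{Invariance}.
The left hand side becomes
$\langle\mathcal{N}b,b\rangle=\langle(1-E_l)\mathcal{N}b,b\rangle$, where
\begin{equation*}
\mathcal{N}f(y)=\int_Sd\sigma(\theta)\int_{-1}^1dt\,(1-|t|)\,f(y+ht\theta)
=\int_{\R^d}\!dz\,\rho(z)\,H(z)\,f(y+hz)
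\end{equation*}
and $H(z)=2c_0^{-1}(1-|z|)_+|z|^{1-Q}$.
By Lemma \ref{Invariance} again, $\mathcal{N}$ is a contraction on $L^1$.
If $e$ is a real vector with $|e|\le1$, the invariance and homogeneity of $\rho$ give
\begin{align*}
\int_{\R^d}\!dz\,\rho(z)\,|H(z-e)-H(z)|
&\lesssim\int_{|z|\le3|e|}\!dz\,\rho(z)\,|z|^{1-Q}
+|e|\int_{2|e|\le|z|\le2}\!dz\,\rho(z)\,|z|^{-Q}\\
&\lesssim|e|^{1/2}.
\end{align*}
This bound is trivial when $|e|\ge1$. It follows that
\begin{equation*}
|\mathcal{N}f(x)-\mathcal{N}f(y)|\lesssim(|x-y|/h)^{1/2}\,\|f\|_\infty
\qquad\forall\;x,y\in X.
\end{equation*}
Thus $(1-E_l)\mathcal{N}$ has norm $O((2^l/h)^{1/2})$ on $L^\infty$ and norm at most $2$ on $L^1$.
The claim follows by interpolation.
\end{proof}

\begin{proposition}\label{ExceptionalCubes}
There are constants $C_1$ and $0<\delta_1\le1$ with the following property.
Let $s\ge0$ and let $b$ be a Borel function on $X$ with $|b|\le1$.
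Call a dyadic cube $I$ \emph{exceptional} for $(b,s)$ if
\begin{equation*}
\sup_{y\in I}\int_Sd\sigma(\theta)\;\Psi_{j(I)+s,\,s}\,b\,(y,\theta)>C_1\,2^{-\delta_1s}.
\end{equation*}
Then, for every dyadic cube $J$,
the union $F$ of the exceptional cubes $I\subset J$ with $j(I)+s\le j(J)$ satisfies
$\mu(F)\lesssim2^{-\delta_1s}\mu(J)$.
\end{proposition}

\begin{proof}
Only the values of $b$ on $7J$ matter, so we may assume that $b$ vanishes elsewhere.
Write $A^\sharp=\T^NA\subset\R^d$ for $A\subset X$.
Proposition \ref{ExceptionalSet} provides a set $\mathcal{E}$ with
$|\mathcal{E}|\lesssim2^{-\delta_0s}|(7J)^\sharp|\lesssim2^{-\delta_0s}|J^\sharp|$.

Let $I\in\D_{j-s}$ and assume that $\tau x\notin\mathcal{E}$ for some $x\in I$ and $\tau\in\T^N$.
For every $y\in I$, we have $|\tau y-\tau x|\le\sqrt d\;2^{\,j-s}$.
As $b$ and $P_rb$ are invariant,
\begin{equation*}
\int_Sd\theta\;\Psi_{j,s}b\,(y,\theta)=\int_Sd\theta\;\Psi_{j,s}b\,(\tau y,\theta)\lesssim2^{-\delta_0s}.
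\end{equation*}
Since all $\gamma_n$ are positive, $\rho\in L^q(S,d\theta)$ for some $q>1$.
H\"older's inequality and the bound $\Psi_{j,s}b\le4$ yield
$\int_Sd\sigma(\theta)\,\Psi_{j,s}b\,(y,\theta)\le C_12^{-\delta_0s/q'}$.
With $\delta_1=\delta_0\min\{\frac13,\frac1{q'}\}$, the cube $I$ is therefore not exceptional.
In other words $F^\sharp\subset\mathcal{E}$, and \eqref{ChangeOfMeasure} in Appendix A completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Theorem1}}\label{Proof1}

Write $L=\ell+2$ and $\bb=(b_0,\dots,b_{\ell+1})$.
Put $t_0=0$, $t_{\ell+1}=1$, and let $d\mathbf{t}=dt_1\cdots dt_\ell$ on $[0,1]^\ell$.
To a function $\omega(r,\theta)$, which is $\T^N$-invariant in $\theta$, we attach the form
\begin{equation*}
\Lambda_\omega(\bb)=\int_Xd\mu(y)\int_Sd\sigma(\theta)\int_0^\infty\!dr\;\omega(r,\theta)
\int d\mathbf{t}\;\prod_{i=0}^{\ell+1}b_i(y+t_ir\theta)\,.
\end{equation*}
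According to \eqref{Polar}, $\Lambda=\Lambda_\omega$ for
$\omega(r,\theta)=c_0\,r^{Q-1}K(r\theta)\1_{(r_1,r_2)}(r)$.
By H\"older's inequality and Lemma \ref{Invariance},
\begin{equation}\label{Holder}
|\Lambda_\omega(\bb)|\le\int_0^\infty\!dr\,\sup_\theta|\omega(r,\theta)|\;\prod\nolimits_i\|b_i\|_{p_i}
\qquad\text{if \;}1\le p_i\le\infty,\ \sum\nolimits_i1/p_i=1.
\end{equation}
In Appendix C we split $\omega=\omega_*+\sum_j\omega_j$.
The sum is finite, the integral in \eqref{Holder} is $O(1)$ for $\omega_*$, and
\begin{equation}\label{Pieces}
\begin{cases}
\,|\omega_j(r,\theta)|\lesssim2^{-j}\,\1_{[2^{j-3},\,2^j]}(r)\,,\\
\,|\omega_j(r,\theta)-\omega_j(r',\theta)|\lesssim2^{-j}\,(2^{-j}|r-r'|)^\epsilon,\\
\,\int_Sd\sigma(\theta)\int_0^\infty dr\;\omega_j(r,\theta)=0\,.
\end{cases}
\end{equation}
It remains to estimate $\sum_j\Lambda_j$, where $\Lambda_j=\Lambda_{\omega_j}$.
As we shall use nothing but \eqref{Pieces},
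all our bounds hold also for the sum over any subset of the indices $j$.

By Lemma \ref{Invariance}, the origin may be moved to any of the $L$ points of the segment.
Thus, for each index $k$,
\begin{equation}\label{Density}
\begin{gathered}
\Lambda_j(\bb)=\int_Xd\mu(y)\;b_k(y)\,U_{j,k}(y)\,,\\
U_{j,k}(y)=\int_Sd\sigma(\theta)\int_0^\infty\!dr\;\omega_j(r,\theta)
\int d\mathbf{t}\;\prod_{i\ne k}b_i\bigl(y+(t_i-t_k)\,r\theta\bigr)\,.
\end{gathered}
\end{equation}
The value $U_{j,k}(y)$ depends only on the restrictions of the functions $b_i$, $i\ne k$, to $B(y,2^j)$,
and it vanishes if these restrictions are constant.

Set $A_0=A_{\ell+1}=L$ and $A_k=1$ for $1\le k\le\ell$, so that $\sum_kA_k\le3L$.

\begin{lemma}\label{LineKernel}
Let $k\ne k'$ and assume that $|b_i|\le1$ for $i\ne k,k'$. Then
\begin{equation*}
U_{j,k}(y)=\int_Sd\sigma(\theta)\int_\R dt\;\kappa(t)\,b_{k'}(y+t\theta)\,,
\end{equation*}
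where $\kappa=\kappa_{y,\theta}$ does not depend on $b_{k'}$ and satisfies
\begin{equation*}
|\kappa|\lesssim2^{-j}\,\1_{[-2^j,\,2^j]}\,,\qquad
\int_\R dt\,|\kappa(t-h)-\kappa(t)|\lesssim A_{k'}\,(2^{-j}h)^\epsilon\quad\forall\;0<h\le2^j.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $y$, $\theta$ and regard the $b_i$ as functions on the line $t\mapsto y+t\theta$.
The segment in \eqref{Density} is $[t_-,t_+]$, with $t_-=-t_kr\le0$ and $t_+=(1-t_k)\,r\ge0$.
Let $\Phi(t_-,t_+)$ be the product of $\omega_j(t_+-t_-,\theta)$
and of the means over $[t_-,t_+]$ of the functions $b_i$ with $1\le i\le\ell$ and $i\ne k,k'$.
Each mean is bounded by $1$, and it has Lipschitz constant $O(2^{-j})$ where $t_+-t_-\ge2^{j-3}$.
Hence $\Phi$ and $2^j\Phi/(t_+-t_-)$ are $O(2^{-j})$,
and they change by $O(L\,2^{-j}(2^{-j}h)^\epsilon)$ when one endpoint moves by $h\le2^j$.
\smallskip

\noindent$\bullet$ \textbf{Case 1.} Assume that $1\le k'\le\ell$.
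Then $\kappa$ is an integral, against a measure of total variation $O(1)$,
of the functions $\1_{[t_-,t_+]}/(t_+-t_-)$, with $2^{j-3}\le t_+-t_-\le2^j$.
Each of them satisfies both estimates.
\smallskip

\noindent$\bullet$ \textbf{Case 2.} Assume that $k'=\ell+1$.
If $k=0$, then $\kappa(t)=\Phi(0,t)$.
If $1\le k\le\ell$, then $dt_-\,dt_+=r\,dr\,dt_k$ and
\begin{equation*}
\kappa(t)=\1_{(0,\infty)}(t)\int_{-2^j}^0dt_-\;b_0(t_-)\,\frac{\Phi(t_-,t)}{t-t_-}\,.
\end{equation*}
The estimates follow from those of $\Phi$, the jump at $t=0$ contributing $O(2^{-j}h)$.
\smallskip

\noindent$\bullet$ \textbf{Case 3.} If $k'=0$, we exchange the roles of the endpoints in Case 2.
\end{proof}

We shall use this regularity in the following way.
Let $0<h\le2^j$ and set $\widetilde\kappa(t)=\kappa(t)-\frac1h\int_0^hdt'\,\kappa(t-t')$.
Then, for every locally integrable function $G$ on $\R$,
\begin{equation}\label{ByParts}
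\int_\R dt\;\kappa(t)\,G(t)=\int_\R dt\;\widetilde\kappa(t)\,G(t)
+\int_\R dt\;\kappa(t)\,\frac1h\int_t^{t+h}\!dt'\,G(t')\,,
\end{equation}
with $|\widetilde\kappa|\lesssim2^{-j}\1_{[-2^{j+1},2^{j+1}]}$
and $\int dt\,|\widetilde\kappa(t)|\lesssim A_{k'}(2^{-j}h)^\epsilon$.

\begin{lemma}\label{Smoothing}
Let $k\ne k'$ and $s\ge0$.
If $|b_i|\le1$ for $i\ne k,k'$ and if $E_{j-s}\,b_{k'}=0$, then
\begin{equation*}
|\Lambda_j(\bb)|\lesssim A_{k'}\,2^{-\epsilon s/16}\,\|b_k\|_2\,\|b_{k'}\|_2\,.
\end{equation*}
\end{lemma}

\begin{proof}
Apply \eqref{ByParts} with $G(t)=b_{k'}(y+t\theta)$ and $h=2^{\,j-s/2}$.
We estimate both terms in $L^2(\mu\otimes\sigma)$.
The square of the first one is bounded by a multiple of
$A_{k'}2^{-\epsilon s/2}\,2^{-j}\int_{|t|\le2^{j+1}}dt\,|G(t)|^2$.
By Lemma \ref{Invariance}, its norm is $O(A_{k'}^{1/2}2^{-\epsilon s/4}\|b_{k'}\|_2)$.
By Minkowski's inequality, Lemma \ref{Invariance} and Proposition \ref{Averaging},
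the norm of the second one is $O(2^{-s/16}\|b_{k'}\|_2)$.
\end{proof}

For $J\in\D_j$, let $c_J(b)$ be the mean of $b$ over $3J$ with respect to $\mu$.
We measure the oscillation of $b$ near $J$ by
\begin{equation*}
\beta_J(b)=\mu(J)^{-1/2}\Bigl\{\|\1_{3J}(E_jb-c_J(b))\|_2
+\sum\nolimits_{s\ge0}2^{-\epsilon s/32}\,\|\1_{3J}\,D_{j-s}b\|_2\Bigr\}\,.
\end{equation*}
It is shown in Appendix B that, the sums being taken over all dyadic cubes,
\begin{equation}\label{Square}
\sum\nolimits_J\mu(J)\,\beta_J(b)^2\lesssim\|b\|_2^2\,,\qquad
\sum\nolimits_J\mu(J)\,\beta_J(a)^2\,c_J(|b|)^2\lesssim\|a\|_\infty^2\,\|b\|_2^2\,.
\end{equation}

\begin{proof}[End of proof of Theorem \ref{Theorem1}]
Assume that $|b_i|\le1$ for $i\ne u,v$.
Order the indices in such a way that $u$ and $v$ are the last two.
For $k\ne k'$, set
\begin{equation*}
\Theta_J^{k,k'}=\mu(J)\,\beta_J(b_k)\,\beta_J(b_{k'})
\prod\nolimits_{i\in\{u,v\}\smallsetminus\{k,k'\}}c_J(|b_i|)\,.
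\end{equation*}
In this product, each factor $\beta_J$ of a bounded function
can be paired with one of the factors $c_J(|b_i|)$.
By \eqref{Square} and the Cauchy--Schwarz inequality,
$\sum_J\Theta_J^{k,k'}\lesssim\|b_u\|_2\|b_v\|_2$.
As $\sum_{k\ne k'}(A_k+A_{k'})\lesssim L^2$, it suffices to show that
\begin{equation}\label{Goal}
\Bigl|\sum\nolimits_j\Lambda_j(\bb)\Bigr|\lesssim
\sum\nolimits_{k\ne k'}(A_k+A_{k'})\sum\nolimits_J\Theta_J^{k,k'}.
\end{equation}

We shall use twice the following identity.
Let $\FF=(F_0,\dots,F_{\ell+1})$, with $F_k$ supported in a cube $J$ such that $j(J)\ge j$.
Replace the entries $F_i$, $i\ne k$, by the constants $c_J(b_i)$, one at a time, starting from the last one.
By \eqref{Density}, the form $\Lambda_j$ vanishes at the end of this process. Hence
\begin{equation}\label{Freezing}
\Lambda_j(\FF)=\sum\nolimits_{k'\ne k}\Lambda_j(\FF^{k'})\,.
\end{equation}
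Here $\FF^{k'}$ has the entries $F_k$ at $k$ and $F_{k'}-c_J(b_{k'})$ at $k'$.
Its other entries are $F_i$ if $i$ precedes $k'$, and $c_J(b_i)$ if $i$ follows $k'$.
All of them may be restricted to $3J$.

Now let $E_j$ act on each entry of $\bb$.
As $\Lambda_j(E_l\bb)\to0$ when $l\to+\infty$, by \eqref{Holder}, we have
\begin{equation*}
\sum_j\Lambda_j(\bb)=\sum_j\bigl\{\Lambda_j(\bb)-\Lambda_j(E_j\bb)\bigr\}
+\sum_l\sum_{j<l}\bigl\{\Lambda_j(E_{l-1}\bb)-\Lambda_j(E_l\bb)\bigr\}\,.
\end{equation*}

\noindent$\bullet$ \textbf{First sum.}
By telescoping, $\Lambda_j(\bb)-\Lambda_j(E_j\bb)$ is the sum over $k$ and $J\in\D_j$ of $\Lambda_j(\FF)$, where
$F_k=\1_J(b_k-E_jb_k)$, $F_i=b_i$ if $i$ precedes $k$, and $F_i=E_jb_i$ if $i$ follows $k$.
We apply \eqref{Freezing}.
Neither $u$ nor $v$ can precede both $k$ and $k'$.
Hence, if $i\in\{u,v\}\smallsetminus\{k,k'\}$,
the entry of $\FF^{k'}$ at $i$ is $E_jb_i$ or $c_J(b_i)$, which is $O(c_J(|b_i|))$ on $3J$.
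The entries at $i\notin\{u,v,k,k'\}$ are bounded by $1$.

The entry at $k$ is $\sum_{s\ge0}\1_JD_{j-s}b_k$.
The entry at $k'$ is $\1_{3J}(E_jb_{k'}-c_J(b_{k'}))$,
to which $\sum_{s'\ge0}\1_{3J}D_{j-s'}b_{k'}$ is added if $k'$ precedes $k$.
We apply Lemma \ref{Smoothing} to each pair of terms, using the cancellation of the finer one.
This yields the factor $(A_k+A_{k'})\,2^{-\epsilon(s+s')/32}$, with $s'=0$ for the term involving $E_jb_{k'}$.
Thus
\begin{equation*}
|\Lambda_j(\FF^{k'})|\lesssim(A_k+A_{k'})\,\Theta_J^{k,k'}.
\end{equation*}

\noindent$\bullet$ \textbf{Second sum.}
Similarly, $\Lambda_j(E_{l-1}\bb)-\Lambda_j(E_l\bb)$ is the sum over $k$ and $J\in\D_l$ of $\Lambda_j(\FF)$, where
$F_k=\1_JD_lb_k$ and each other $F_i$ is $E_{l-1}b_i$ or $E_lb_i$.
We apply \eqref{Freezing} again.
All entries of $\FF^{k'}$ are constant on the cubes of $\D_{l-1}$.
By the doubling property, on $3J$ they are
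$O(\beta_J(b_i))$ if $i\in\{k,k'\}$, and $O(c_J(|b_i|))$ if $i\in\{u,v\}\smallsetminus\{k,k'\}$.
The other ones are bounded by $1$.
Moreover, the function $U_{j,k}$ attached to $\FF^{k'}$ vanishes at $y$,
unless $y$ is within distance $2^j$ of the boundary of its cube in $\D_{l-1}$.
According to \eqref{Layer},
\begin{equation*}
|\Lambda_j(\FF^{k'})|\lesssim2^{\,j-l}\,\Theta_J^{k,k'}.
\end{equation*}
By summing over $j<l$, we complete the proof of \eqref{Goal}.
\end{proof}

\section{Proof of Theorem \ref{Theorem2}}\label{Proof2}

The following lemma takes the place of the H\"ormander condition.
We denote by $\Lambda_j^u(f)$ the value of $\Lambda_j(\bb)$ for $b_u=f$, and we set $\delta=\epsilon\delta_1/2$.

\begin{lemma}\label{BadPart}
Let $J$ be a dyadic cube, $s\ge1$ and $\lambda>0$.
Let $I$ run through a family of disjoint dyadic subcubes of $J$ with $j(I)+s\le j(J)$.
Let $f_I$ be supported in $I$, with $\int d\mu\,f_I=0$ and $\|f_I\|_1\le\lambda\,\mu(I)$.
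If $|b_i|\le1$ for all $i\ne u$, then
\begin{equation*}
\sum\nolimits_I|\Lambda^u_{j(I)+s}(f_I)|\lesssim L\,2^{-\delta s}\lambda\,\mu(J)\,.
\end{equation*}
\end{lemma}

\begin{proof}
By Proposition \ref{ExceptionalCubes}, the cubes $I$ which are exceptional for some pair $(b_i,s)$, $i\ne u$,
have total measure $O(L\,2^{-\delta_1s}\mu(J))$.
For them we use the trivial bound \eqref{Holder}.

Let $I$ be any other cube of the family. Set $j=j(I)+s$ and $r=2^{\,j-s/2}$.
In the definition of $U_{j,u}$, replace the functions $b_k$ by $P_rb_k$, one at a time.
The new functions are still invariant and bounded by $1$.
We estimate each change at $y\in I$ by Lemma \ref{LineKernel} and by \eqref{ByParts},
with $G(t)=(b_k-P_rb_k)(y+t\theta)$ and $h=2^{\,j-\delta_1s/2}$.
It is bounded by a multiple of
\begin{equation*}
A_k\,(2^{-j}h)^\epsilon+\frac{2^j}h\int_Sd\sigma(\theta)\;\Psi_{j,s}b_k\,(y,\theta)
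\lesssim A_k\,2^{-\delta s}.
\end{equation*}
The total change is thus $O(L\,2^{-\delta s})$ on $I$.

Each $P_rb_k$ has Lipschitz constant $O(1/r)$ on $\R^d$,
and neither $\sigma$ nor $\omega_j$ depends on $y$.
Hence the modified function $U_{j,u}$ has Lipschitz constant $O(L/r)$,
and its oscillation on $I$ is $O(L\,2^{-s/2})$.
As $f_I$ has mean zero, we obtain
$|\Lambda_j^u(f_I)|\lesssim L\,2^{-\delta s}\|f_I\|_1$.
It remains to sum over $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem2}.{\rm(a)}]
Assume that $|b_i|\le1$ for $i\ne u,v$ and write $f=b_u$, $g=b_v$.
Let $0<\mu(E)<\infty$.
We shall find a set $E'\subset E$, which depends only on $f$ and $E$, such that $\mu(E')\ge\frac12\mu(E)$ and
\begin{equation}\label{Restricted}
|\Lambda(\bb)|\lesssim L^2\,\|f\|_1\qquad\text{whenever \;}|g|\le\1_{E'}\,.
\end{equation}
Then (a) follows by taking $E=\{|T_{u,v}f|>\lambda\}$
and $g=\1_{E'}\overline{\operatorname{sgn}T_{u,v}f}$.
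The contribution of $\omega_*$ to \eqref{Restricted} is handled by \eqref{Holder}.

Normalize $\|f\|_1=1$ and perform the Calder\'on--Zygmund decomposition
$f=f_0+\sum_If_I$ at height $C_2/\mu(E)$.
The dyadic cubes $I$ are disjoint, each $f_I$ is supported in $I$ and has mean zero, and
\begin{equation*}
\sum\nolimits_I\mu(I)\le\frac{\mu(E)}{C_2}\,,\qquad
\|f_I\|_1\lesssim\frac{\mu(I)}{\mu(E)}\,,\qquad
\|f_0\|_2^2\lesssim\frac1{\mu(E)}\,.
\end{equation*}
If the constant $C_2$ is large enough, $E'=E\smallsetminus\bigcup_I3I$ satisfies $\mu(E')\ge\frac12\mu(E)$.
By Section \ref{Proof1}, the contribution of $f_0$ is $O(L^2)$.
As $g$ vanishes on $3I$, we have $\Lambda_j^u(f_I)=0$ for $j\le j(I)$.
We are left with
\begin{equation*}
\sum\nolimits_{s\ge1}\sum\nolimits_I|\Lambda^u_{j(I)+s}(f_I)|\,,
\end{equation*}
where $j(I)+s$ takes only finitely many values.
Fix $s$, set $\vartheta=2^{-\delta s/2}$, and let $\widehat I$ be the ancestor of $I$ in $\D_j$, $j=j(I)+s$.
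\smallskip

\noindent$\bullet$ \textbf{Case 1.} Assume that $\mu(E\cap3\widehat I\,)\le\vartheta\,\mu(\widehat I\,)$.
For $y\in I$, Lemma \ref{LineKernel} gives
\begin{equation*}
|U_{j,u}(y)|\lesssim2^{-j}\int_Sd\sigma(\theta)\int_{|t|\le2^j}dt\;\1_E(y+t\theta)\,.
\end{equation*}
The range $|t|\le\vartheta^{1/Q}2^j$ contributes $O(\vartheta^{1/Q})$.
In the remaining range we have
$2^{-j}\le\vartheta^{1/Q-1}\,2^{-jQ}|t|^{Q-1}$,
so that its contribution is also $O(\vartheta^{1/Q})$, by \eqref{BallAverage}.
The sum over these cubes is thus $O(\vartheta^{1/Q})$.
\smallskip

\noindent$\bullet$ \textbf{Case 2.} Assume that $\mu(E\cap3\widehat I\,)>\vartheta\,\mu(\widehat I\,)$.
Then $M\1_E\gtrsim\vartheta$ on $\widehat I$.
Hence the maximal cubes $J$ among these $\widehat I$ satisfy $\sum_J\mu(J)\lesssim\mu(E)/\vartheta$.
By applying Lemma \ref{BadPart} in each $J$,
we bound the sum over these cubes by $O(L\,2^{-\delta s}/\vartheta)=O(L\,\vartheta)$.
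\smallskip

Both bounds are summable over $s$, and \eqref{Restricted} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem2}.{\rm(b)}]
We may assume that $p\le2$.
By Theorem \ref{Theorem1}, part (a) and Marcinkiewicz interpolation,
the estimate holds when $(1/p_i)_i$ is any permutation of $(1/p,1/p',0,\dots,0)$.
These points are the vertices of the polytope $\{\,0\le\xi_i\le1/p,\ \sum_i\xi_i=1\,\}$.
By the multilinear Riesz--Thorin theorem \cite[Section 4.4]{BerghLofstrom},
the estimate holds on the whole polytope, with the same constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem2}.{\rm(c)}]
Assume that $|a_i|\le1$. Let $1<q<\infty$ and set $M_qg=(M|g|^q)^{1/q}$.
In this proof, constants may depend on $q$.
We claim that, for bounded functions $f,g$ with bounded supports,
\begin{equation}\label{Sparse}
|\Lambda(f,a_1,\dots,a_\ell,g)|\lesssim L^2\int_Xd\mu\;(Mf)\,(M_qg)\,.
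\end{equation}
This implies (c).
Indeed, if $w\in A_p$, then $M$ is bounded on $L^p(w\,d\mu)$,
and $w^{1-p'}\in A_{p'/q}$ for some $q>1$ (see \cite{CalderonWeights}),
so that $M_q$ is bounded on $L^{p'}(w^{1-p'}d\mu)$.

By \eqref{Remainder} and \eqref{BallAverage}, the contribution of $\omega_*$ to \eqref{Sparse}
is $O(\int d\mu\,|f|\,Mg)$.
Write $\mathcal{B}_j(f,g)=\Lambda_j(f,a_1,\dots,a_\ell,g)$ and, for a dyadic cube $J$,
\begin{gather*}
\mathcal{B}^J(f,g)=\sum\nolimits_{j\le j(J)}\mathcal{B}_j(\1_Jf,\1_{3J}\,g)\,,\\
[f]_J=\frac1{\mu(J)}\int_Jd\mu\,|f|\,,\qquad
\{g\}_J=\Bigl(\frac1{\mu(J)}\int_{3J}d\mu\,|g|^q\Bigr)^{1/q}.
\end{gather*}
Given $J$, consider the maximal dyadic cubes $I\subset J$ such that
$[f]_I>C_3[f]_J$ or $\{g\}_I>C_3\{g\}_J$.
If $C_3$ is large enough, the weak type of $M$ gives $\sum_I\mu(I)\le\frac12\mu(J)$.
Let us show that
\begin{equation}\label{Recursion}
\Bigl|\mathcal{B}^J(f,g)-\sum\nolimits_I\mathcal{B}^I(f,g)\Bigr|\lesssim L^2\,\mu(J)\,[f]_J\,\{g\}_J\,.
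\end{equation}
We may assume that $[f]_J=\{g\}_J=1$.
By maximality and doubling, $[f]_I$ and $\{g\}_I$ are $O(1)$.
Split $\1_Jf=f_0+\sum_If_I$, with $f_I=\1_I(f-E_{j(I)}f)$, so that $|f_0|\lesssim1$.
The difference in \eqref{Recursion} equals
\begin{equation*}
\mathcal{B}^J(f_0,g)-\sum_I\mathcal{B}^I(f_0,g)
+\sum_{s\ge1}\;\sum_{j(I)+s\le j(J)}\mathcal{B}_{j(I)+s}(f_I,g)\,.
\end{equation*}
The first two terms are $O(L^2\mu(J))$, by the $L^{q'}\!\times L^q$ estimate in (b).
In the last one, we fix $s$ and split $g=g_1+g_2$, where $g_1=g\,\1_{\{|g|\le2^{\delta s/2}\}}$.
By Lemma \ref{BadPart}, $g_1$ contributes $O(L\,2^{-\delta s/2}\mu(J))$.
The ancestor $\widehat I\in\D_{j(I)+s}$ of $I$ satisfies $\{g\}_{\widehat I}\le C_3$.
Hence, by \eqref{Pieces} and \eqref{BallAverage},
\begin{equation*}
|\mathcal{B}_{j(I)+s}(f_I,g_2)|\lesssim\frac{\|f_I\|_1}{\mu(\widehat I\,)}\int_{3\widehat I}d\mu\,|g_2|
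\lesssim2^{-(q-1)\delta s/2}\,\mu(I)\,.
\end{equation*}
By summing over $I$ and $s$, we obtain \eqref{Recursion}.

We now iterate \eqref{Recursion}, starting from the cubes of $\D_j$, where $j$ is the largest index in the sum $\sum_j\omega_j$.
The process stops, as $\mathcal{B}^I=0$ for small cubes.
It bounds $|\sum_j\mathcal{B}_j(f,g)|$ by a multiple of $L^2\sum\mu(J)[f]_J\{g\}_J$,
the sum being taken over all selected cubes $J$.
The corresponding sets $J\smallsetminus\bigcup I$ are disjoint and have measure at least $\frac12\mu(J)$,
and $[f]_J\{g\}_J\lesssim(Mf)(M_qg)$ on $J$. This proves \eqref{Sparse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary}]
By Theorem \ref{Theorem1}, the truncated operators converge weakly on $L^2$,
along some sequence $r_1\to0$, $r_2\to\infty$.
The limit $T$ is associated with $\mathbf{K}$, because $|x-y|\le|\tau x-y|\le|x|+|y|$.
The estimates \eqref{Restricted}, for $f\in L^1\cap L^2$, and \eqref{Sparse} pass to the limit,
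since $E'$ does not depend on the truncation.
Thus $T$ has the required properties.

If $T'$ is another bounded operator on $L^2$ associated with $\mathbf{K}$,
then $\1_{X\smallsetminus F}(T-T')\1_F=0$ for every Borel set $F$, by inner regularity.
Hence $T-T'$ commutes with multiplications, and it is itself the multiplication by a bounded function.
\end{proof}

\begin{example}
Let $|a|\le1$ and let $\Phi(z)=\sum_\ell\phi_\ell z^\ell$, with $\sum_\ell(\ell+2)^2|\phi_\ell|<\infty$.
The truncations of the kernel
\begin{equation*}
\int_{\T^N}\!d\nu(\tau)\,K(\tau x-y)\;\Phi\Bigl(\int_0^1\!dt\;a\bigl(y+t(\tau x-y)\bigr)\Bigr)
\end{equation*}
define operators which are uniformly bounded on $L^p$, $1<p<\infty$, and uniformly of weak type $(1,1)$.
For the weak type, we sum \eqref{Restricted} over $\ell$, as $E'$ does not depend on $\ell$.
\end{example}

\section{Appendixes}\label{Appendixes}

\subsection{Appendix A\,: Balls and cubes}

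By comparing balls with products of intervals, we get
\begin{equation*}
\mu(B(y,r))\asymp r^{m+N}\prod\nolimits_{n=1}^N(y_n+r)^{\gamma_n}.
\end{equation*}
Thus $\mu$ is doubling, and its density is $O(\mu(J)/|J|)$ on every dyadic cube $J$.
In particular, for $J\in\D_l$,
\begin{equation}\label{Layer}
\mu\{\,y\in J\;|\;\operatorname{dist}(y,\partial J)\le h\,\}\lesssim2^{-l}h\,\mu(J)\,.
\end{equation}

The Lebesgue measure of $F^\sharp=\T^NF$ is $(2\pi)^N\int_Fdx\,W(x)$, where $W(x)=x_1\cdots x_N$.
It is therefore a doubling measure of $F$ too.
A computation in each variable shows that
$\int_Jdx\,W^{-1/2}\lesssim|J|^{3/2}\,|J^\sharp|^{-1/2}$.
For $F\subset J$, H\"older's inequality gives
$|F|\le(\int_Fdx\,W)^{1/3}(\int_Jdx\,W^{-1/2})^{2/3}$, whence
\begin{equation}\label{ChangeOfMeasure}
\frac{\mu(F)}{\mu(J)}\lesssim\frac{|F|}{|J|}\lesssim\Bigl(\frac{|F^\sharp|}{|J^\sharp|}\Bigr)^{1/3}.
\end{equation}

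Finally, for $g\ge0$, $y\in X$ and $R>0$,
\begin{equation}\label{BallAverage}
R^{-Q}\int_Sd\sigma(\theta)\int_0^Rdr\;r^{Q-1}\,g(y+r\theta)
\lesssim\frac1{\mu(B(y,R))}\int_{B(y,R)}d\mu\;g
\end{equation}
(compare \cite[Lemma 5.1]{Ekincioglu}).
Indeed, by \eqref{Polar}, the left hand side equals
\begin{equation*}
c_0^{-1}R^{-Q}\int_Xd\mu(x)\;g(x)\;\nu\{\,\tau\;|\;|\tau x-y|\le R\,\}\,.
\end{equation*}
The condition $|\tau x-y|\le R$ forces $|x-y|\le R$ and $y_n|\Im\tau_n|\le R$ for every $n$.
Hence the last factor is bounded by a multiple of
$\prod_n\min\{1,R/y_n\}^{\gamma_n}\asymp R^Q/\mu(B(y,R))$.

\subsection{Appendix B\,: Square functions}

We prove \eqref{Square}.
In the first estimate, the terms involving $D_{j-s}b$ are handled by Minkowski's inequality,
the bounded overlap of the sets $3J$, $J\in\D_j$, and the identity $\sum_l\|D_lb\|_2^2=\|b\|_2^2$.

For the other term, notice that $c_J(b)=c_J(E_jb)$ and $E_jb=\sum_{l>j}D_lb$.
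The function $D_lb$ is constant on the cubes of $\D_{l-1}$.
Thus $D_lb-c_J(D_lb)$ vanishes on $3J$, unless $3J$ meets two of these cubes.
In that case, each point of $3J$ is within distance $O(2^j)$ of the boundary of its cube in $\D_{l-1}$.
By \eqref{Layer},
\begin{equation*}
\sum\nolimits_{J\in\D_j}\|\1_{3J}(D_lb-c_J(D_lb))\|_2^2\lesssim2^{\,j-l}\,\|D_lb\|_2^2\,.
\end{equation*}
The first estimate now follows from Minkowski's inequality and Young's inequality on $\Z$.

Since $\beta_J(a)$ depends only on the restriction of $a$ to $3J$, we deduce that
\begin{equation*}
\sum\nolimits_{J\subset J_0}\mu(J)\,\beta_J(a)^2\lesssim\|\1_{3J_0}\,a\|_2^2\lesssim\|a\|_\infty^2\,\mu(J_0)
\end{equation*}
for every dyadic cube $J_0$.
Apply this to the maximal cubes $J_0$ such that $c_{J_0}(|b|)>\lambda$.
They are disjoint and contained in $\{Mb>c\lambda\}$, for some constant $c>0$. Hence
\begin{equation*}
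\sum\nolimits_{c_J(|b|)>\lambda}\mu(J)\,\beta_J(a)^2\lesssim\|a\|_\infty^2\;\mu\{Mb>c\lambda\}\,.
\end{equation*}
Integration against $\lambda\,d\lambda$ and the $L^2$ boundedness of $M$ give the second estimate.

\subsection{Appendix C\,: Decomposition of the kernel}

Let $\psi\ge0$ be smooth and supported in $[\frac14,1]$, with $\sum_j\psi(2^{-j}r)=1$ for $r>0$.
Define $j_1\le j_2$ by $2^{j_1-1}<r_1\le2^{j_1}$ and $2^{j_2-1}<r_2\le2^{j_2}$.
For $j_1\le j\le j_2$, set
\begin{equation*}
\widetilde\omega_j(r,\theta)=c_0\,r^{Q-1}K(r\theta)\,\psi(2^{-j}r)\,,\qquad
S_j=\sum_{l=j_1}^j\int_Sd\sigma(\theta)\int_0^\infty\!dr\;\widetilde\omega_l(r,\theta)\,,
\end{equation*}
and let $S_{j_1-1}=0$.
Then $S_j$ is the integral of a smooth truncation of $K$ with respect to $\mu$,
so that $S_j=O(1)$ by \eqref{Kernel}.
Let $\psi_j$ be the multiple of $\psi(2^{-j}\cdot)$ with integral $1$, and define
\begin{equation*}
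\omega_j=\widetilde\omega_j-S_j\,\psi_j+S_{j-1}\,\psi_{j-1}\qquad(j_1\le j\le j_2).
\end{equation*}
The first two properties in \eqref{Pieces} follow from \eqref{Kernel}, and the third one holds by construction.
As $\sum_j\omega_j=\sum_j\widetilde\omega_j-S_{j_2}\psi_{j_2}$,
the remainder $\omega_*=\omega-\sum_j\omega_j$ satisfies
\begin{equation}\label{Remainder}
|\omega_*(r,\theta)|\lesssim r^{-1}\bigl\{\1_{[r_1/4,\,r_1]}(r)+\1_{[r_2/4,\,2r_2]}(r)\bigr\}\,.
\end{equation}

\end{document}
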